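\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of the Acceleration of\\ Crystal Electrons at High Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=-\frac{d^2}{dx^2}-x+V$ with $V$ real, periodic and of any positive
Sobolev regularity. Asch, Bentosela, Duclos and Nenciu proved that states of
high momentum follow the free Stark motion for all future times, up to an
explicit error. We give a short elementary proof of their theorem, with the
same hypotheses and the same rate.
\end{abstract}

\section{Introduction}

Let $\alpha>0$ and let $V$ be a real $2\pi$-periodic function such that
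\[
\|V\|_\alpha^2:=\sum_{p\in\bZ}|\widehat V(p)|^2(1+p^2)^\alpha<\infty,
\qquad
\widehat V(p):=\frac1{\sqrt{2\pi}}\int_0^{2\pi}e^{-ipx}V(x)\,dx .
\]
By the Faris--Lavine theorem \cite[Section X.5]{RS}, the Stark--Wannier
operator
\[
H:=-\frac{d^2}{dx^2}-x+V
\]
is essentially selfadjoint on $C_0^\infty(\bR)\subset L^2(\bR)$. We use the
same letter for its closure. Asch, Bentosela, Duclos and Nenciu \cite{ABDN}
obtained the following information on its spectrum.

\begin{theorem}\label{cont}
\begin{itemize}
\item[(i)] For every $\alpha>0$, $H$ has nonempty continuous spectrum.
\item[(ii)] If $\alpha>1/2$ and $\|V\|_\alpha$ is smaller than a positive
constant depending only on $\alpha$, then $H$ has no eigenvalues.
\end{itemize}
\end{theorem}

They deduced it from their main result, a propagation estimate uniform in
time, which is Theorem \ref{main} below. The purpose of this note is to give
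a simpler proof of that estimate.

The effect of a rough potential on the motion was discussed on physical
grounds by Ao \cite{Ao}. After \cite{ABDN}, Bentosela, Duclos, Nenciu and
Moldoveanu \cite{BDNM} proved the existence of a propagating front for the
larger class $\widehat V(p)=O(|p|^{-r})$, $r>0$, by a long analysis based on
adiabatic theory and Landau--Zener formulae. On the spectral side much more
than Theorem \ref{cont}(i) is now known. Perelman \cite{P} showed that the
absolutely continuous spectrum is $\bR$ when $V$ is locally integrable and
locally in $H^{-1/2}$; see also \cite{CK}, and \cite{FL} for the Dirac comb.
We know of no earlier proof of Theorem \ref{main} other than the original one.

That proof cuts time into half Bloch periods and integrates by parts twice
against a reduced resolvent. It then needs eight operator estimates, a
cancellation in the backscattering term, and a telescoping of boundary terms.
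We replace all of this by one explicit approximate solution $e^u$, whose error
is given by the chain rule and bounded by the Cauchy--Schwarz inequality
(Lemma \ref{approx}). The only oscillatory estimate left is a scalar one
(Lemma \ref{reflect}). All signs of time and momentum are treated together.

The tools are classical. The exponential of a first order correction is the
Rytov approximation of wave optics \cite{Ry,BO}, a form of the WKB ansatz, and
we use it as in Cook's method of scattering theory. Christ and Kiselev
\cite{CK} also split the potential and put its smooth part into a WKB phase,
in their study of the stationary equation. From \cite{ABDN} we take the Bloch
reduction (see also \cite{AN}), the derivation of Theorem \ref{cont}, and the
idea of estimating reflections by stationary phase: Lemma \ref{reflect} is a
long time variant of their Lemma 3.2. No result of \cite{ABDN} is assumed.

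Section 2 contains the statement of the propagation estimate and its spectral
consequences. The estimate is proved in Section 3.

\section{Spectral properties}

Put $D:=-i\partial_x$ and $H_0:=D^2-x$. Let $Q_n(t)$ be the spectral
projection of $D$ for the interval $[n+t,n+t+1)$. We write
\[
\mu:=\min\{1,\alpha\},\qquad \langle y\rangle:=\max\{1,y\}\quad(y\in\bR).
\]
The letter $c$ stands for constants which depend only on $\alpha$ and on the
bound $M$ below.

As in \cite[Section 3]{ABDN}, the zero of energy is fixed by
$\widehat V(0)=0$. Subtracting the mean of $V$ multiplies $e^{-iHt}$ by a
phase and does not increase $\|V\|_\alpha$. The convention therefore has no
effect on Theorem \ref{cont} or on part (ii) below. It is necessary for part
(i), as a constant potential shows.

\begin{theorem}\label{main}
For $\alpha,M>0$ there is a constant $c$ such that, whenever
$\|V\|_\alpha\le M$, $t\in\bR$ and $n\in\bZ$:
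\begin{itemize}
\item[(i)]
\[
\big\|Q_n(t)\big(e^{-iHt}-e^{-iH_0t}\big)\big\|
\le \frac{c\,\|V\|_\alpha}{\langle\sign(t)\,n\rangle^{\mu}};
\]
\item[(ii)] for every $f\in L^2(\bR)$,
\[
\|Q_n(t)e^{-iHt}f\|\ge\|Q_n(0)f\|
-\frac{c\,\|V\|_\alpha}{\langle\sign(t)\,n\rangle^{\mu}}\,\|f\| .
\]
\end{itemize}
\end{theorem}

\begin{remark}
If $f$ is normalized, with momentum in $[n,n+1)$ and $n\ge1$, then at any time
$t>0$ its momentum lies in $[n+t,n+t+1)$ with probability $1-O(n^{-\mu})$.
\end{remark}

{\bf Proof of Theorem \ref{cont}.}
If $f$ is an eigenvector of $H$, then
$\|Q_n(t)e^{-iHt}f\|=\|Q_n(t)f\|\to0$ as $|t|\to\infty$. By linearity and
density, $Q_n(t)e^{-iHt}f\to0$ for every $f$ in the pure point subspace
$\mathcal H_{pp}$. Letting $t\to\pm\infty$ in Theorem \ref{main}(ii), with the
sign for which $\pm n=|n|$, we obtain
\begin{equation}\label{pp}
\|Q_n(0)f\|\le c\,\|V\|_\alpha\langle|n|\rangle^{-\mu}\|f\|
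\qquad(f\in\mathcal H_{pp},\ n\in\bZ).
\end{equation}
For large $n$ the factor in front of $\|f\|$ is less than $1$, so no nonzero
vector in the range of $Q_n(0)$ belongs to $\mathcal H_{pp}$. This gives (i).
For (ii) take $M=1$ and sum the squares of (\ref{pp}) over $n$. Since
$2\mu>1$, we get $\|f\|^2\le c\|V\|_\alpha^2\|f\|^2$, which forces $f=0$ when
$\|V\|_\alpha$ is small.
\qed

\section{Dynamics}

In the Bloch representation the problem becomes an evolution equation on the
circle $\bT=\bR/2\pi\bZ$, with the momentum $k$ in the role of time. We equip
$\bT$ with the measure $dx/2\pi$. For functions on $\bT$, $\|\cdot\|$ is the
$L^2$ norm, $(\cdot,\cdot)$ is the scalar product, antilinear on the left, and
$\psi_p:=(e^{ipx},\psi)$. The coefficients $v_p:=\widehat V(p)/\sqrt{2\pi}$ of
$V$ satisfy $v_0=0$ and
\begin{equation}\label{norms}
\|V\|^2\le\sum_{p\ne0}|p|^{2\mu}|v_p|^2\le\|V\|_\alpha^2 .
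\end{equation}

Let $V$ be a trigonometric polynomial for the moment. With a dot denoting
$\partial_k$, the equation is
\begin{equation}\label{ring}
i\dot\psi=h(k)\psi,\qquad h(k):=D^2+2kD+V,
\end{equation}
or, in terms of Fourier coefficients,
\begin{equation}\label{modes}
i\dot\psi_p=\omega_p\psi_p+(V\psi)_p,\qquad \omega_p(k):=p(p+2k).
\end{equation}
By a solution we mean one in $C^1(\bR;L^2(\bT))\cap C(\bR;H^2(\bT))$. Its norm
is independent of $k$, because $h(k)$ is symmetric. We shall show that its
mean value $\psi_0$ is almost constant far from $k=0$.

\begin{theorem}\label{tech}
Let $V$ be a real trigonometric polynomial with $v_0=0$ and
$\|V\|_\alpha\le M$, and let $\psi$ solve (\ref{ring}). If $a\le b$ and $r$ is
the distance from $0$ to $[a,b]$, then
\[
|\psi_0(b)-\psi_0(a)|\le c\,\|V\|_\alpha\langle r\rangle^{-\mu}\|\psi\| .
\]
The constant depends only on $\alpha$ and $M$, and not on the degree of $V$.
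\end{theorem}

{\bf Proof of Theorem \ref{main}.}
Let $\hat f$ be the unitary Fourier transform of $f\in L^2(\bR)$. In Fourier
space $H_0=\xi^2-i\partial_\xi$, so that
\begin{equation}\label{free}
(e^{-iH_0t}f)^{\wedge}(\xi+t)=e^{-i\theta(t,\xi)}\hat f(\xi),
\qquad\theta(t,\xi):=\int_0^t(\xi+s)^2\,ds .
\end{equation}
In particular $Q_n(t)e^{-iH_0t}=e^{-iH_0t}Q_n(0)$. Hence (ii) follows from (i)
by the triangle inequality, and (i) amounts to
\begin{equation}\label{goal}
\|Q_n(0)(e^{iH_0t}e^{-iHt}f-f)\|\le
c\,\|V\|_\alpha\langle\sign(t)\,n\rangle^{-\mu}\|f\| .
\end{equation}

It suffices to prove this for trigonometric polynomials $V$. Indeed, the
symmetric Fourier partial sums of $V$ have no larger norm $\|\cdot\|_\alpha$
and converge to $V$ in $L^2_{loc}$. The corresponding operators thus converge
to $H$ on the common core $C_0^\infty(\bR)$. Convergence on a common core
implies strong convergence of the unitary groups
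\cite[Theorems VIII.21 and VIII.25]{RS}, so (\ref{goal}) passes to the limit.
By density we may also take $\hat f$ continuous with compact support.

Let $d$ be the degree of $V$, and let $g(t,\cdot)$ be the Fourier transform of
$e^{iH_0t}e^{-iHt}f$. By (\ref{free}), Duhamel's formula reads
\[
g(t,\xi)=\hat f(\xi)-i\int_0^t\sum_{|q|\le d}v_q\,
e^{i\theta(s,\xi)-i\theta(s,\xi-q)}g(s,\xi-q)\,ds .
\]
The $j$th term of the Dyson series obtained by iteration is continuous, is
bounded by $\|\hat f\|_\infty(|t|\sum_q|v_q|)^j/j!$, and vanishes at distance
more than $jd$ from the support of $\hat f$. So $g$ is continuous and rapidly
decreasing in $\xi$, locally uniformly in $t$, and the formula holds
pointwise. For fixed $\kappa\in[n,n+1)$ define
\[
\psi_p(\kappa+t):=e^{i\theta(t,\kappa)-i\theta(t,\kappa+p)}\,g(t,\kappa+p).
\]
Since $(k+p)^2-k^2=\omega_p(k)$, differentiation gives (\ref{modes}). These
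are therefore the coefficients of a solution $\psi$, for which
\[
\psi_0(\kappa+t)=g(t,\kappa),\qquad
\|\psi\|^2=\sum_p|\hat f(\kappa+p)|^2 .
\]
The distance $r$ from $0$ to the interval between $\kappa$ and $\kappa+t$ is
at least $\sign(t)\,n-1$, so
$\langle r\rangle\ge\frac12\langle\sign(t)\,n\rangle$. Theorem \ref{tech}
yields
\[
|g(t,\kappa)-\hat f(\kappa)|^2\le
c\,\|V\|_\alpha^2\langle\sign(t)\,n\rangle^{-2\mu}
\sum_p|\hat f(\kappa+p)|^2 .
\]
Integration over $\kappa\in[n,n+1)$ gives (\ref{goal}).
\qed

\subsection{Proof of Theorem \ref{tech}}

We normalize $\|\psi\|=1$. Then $|\psi_p|\le1$ and, by Cauchy--Schwarz,
\begin{equation}\label{Vpsi}
|(V\psi)_p|\le\|V\|_\alpha\le M\qquad(p\in\bZ).
\end{equation}

The mode $p\neq0$ is resonant with the mode $0$ at $k=-p/2$, where $\omega_p$
vanishes and a Bragg reflection can occur. While $N\le|k|\le2N$, this can
happen only for $|p|>N$. We treat these modes one at a time, and absorb all
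the others into an approximate solution. The reflections come first.

\begin{lemma}\label{reflect}
If $p\ne0$ and $I$ is a compact interval of length at most $|p|$, then
\[
\Big|\int_I\psi_p\,dk\Big|\le(5+2M)\,|p|^{-1/2}.
\]
\end{lemma}

{\bf Proof.}
The function $\omega_p$ is affine with slope $2p$. So the set where
$|\omega_p|<|p|^{1/2}$ has length $|p|^{-1/2}$, and contributes at most that
much. The rest of $I$ consists of at most two intervals $J$, on each of which
$1/\omega_p$ is monotone and of constant sign. By (\ref{modes}),
\[
\int_J\psi_p\,dk=i\int_J\frac{\dot\psi_p}{\omega_p}\,dk
-\int_J\frac{(V\psi)_p}{\omega_p}\,dk .
\]
Integrate the first term by parts. The two boundary values of $1/|\omega_p|$
and its variation add up to $2\max_J1/|\omega_p|$, so this term is at most
$2|p|^{-1/2}$ in modulus. By (\ref{Vpsi}) the second is at most
\[
M\int_0^{|p|}\frac{ds}{|p|^{1/2}+2|p|s}
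=M\,\frac{\log(1+2|p|^{3/2})}{2|p|}\le M|p|^{-1/2},
\]
because $1+2y^3\le e^{2y}$ for $y\ge1$. Adding the contributions proves the
lemma.
\qed

For the nonresonant modes, fix an integer $N\ge1$ and put, for $|k|\ge N$,
\[
u(k,x):=-\sum_{0<|p|\le N}\frac{v_p}{p(p+2k)}\,e^{ipx},\qquad
V_>:=\sum_{|p|>N}v_pe^{ipx}.
\]
The usual first order approximation to a solution would be $1+u$. It leaves
the error $Vu$, of order $1/N$, which is too large for a time interval of
length $N$. With $e^u$ the low frequency part of this product cancels exactly.

\begin{lemma}\label{approx}
For $|k|\ge N$ the function $\phi:=e^u$ satisfies
\[
\|\phi-1\|_\infty\le c\,\|V\|_\alpha N^{-1},\qquad
\|(h-i\partial_k)\phi-V_>\|\le c\,\|V\|_\alpha N^{-1-\mu}.
\]
\end{lemma}

{\bf Proof.}
By construction $(D^2+2kD)u+V=V_>$. The chain rule gives $De^u=e^uDu$ and
$D^2e^u=e^u\big(D^2u+(Du)^2\big)$, whence
\begin{equation}\label{key}
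(h-i\partial_k)e^u-V_>=(e^u-1)V_>+e^u\big((Du)^2-i\dot u\big).
\end{equation}
In the sum defining $u$ we have $|p+2k|\ge N$. By Cauchy--Schwarz and
(\ref{norms}), $\sum_{p\neq0}|v_p|/|p|\le2\|V\|_\alpha$. Therefore
\[
\|u\|_\infty\le2\|V\|_\alpha N^{-1},\qquad
\|\dot u\|_\infty\le4\|V\|_\alpha N^{-2}.
\]
Since $\mu\le1$, we have $|p|^{-2\mu}\le N^{1-\mu}|p|^{-1-\mu}$ for
$0<|p|\le N$. Cauchy--Schwarz then also gives
\[
\|Du\|_\infty^2\le\frac1{N^2}\Big(\sum_{0<|p|\le N}|v_p|\Big)^2
\le\frac{\|V\|_\alpha^2}{N^2}\sum_{0<|p|\le N}|p|^{-2\mu}
\le c\,\|V\|_\alpha^2N^{-1-\mu}.
\]
As $|u|\le2M$, we have $|e^u|\le e^{2M}$ and $|e^u-1|\le e^{2M}|u|$, which
proves the first assertion. The second follows on inserting these bounds into
(\ref{key}), together with $\|V_>\|\le\|V\|_\alpha N^{-\mu}$ and
$\|V\|_\alpha\le M$.
\qed

It remains to combine the two lemmas. Suppose first that $[a,b]$ lies in
$[N,2N]$ or in $[-2N,-N]$. By (\ref{ring}) and the symmetry of $h$,
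\[
i\frac{d}{dk}(\phi,\psi)=\big((h-i\partial_k)\phi,\psi\big).
\]
Integrate from $a$ to $b$, and recall that $\psi_0=(1,\psi)$ and $b-a\le N$.
Lemma \ref{approx} allows us to replace $\phi$ by $1$ on the left and
$(h-i\partial_k)\phi$ by $V_>$ on the right, with a total error of at most
$c\|V\|_\alpha N^{-\mu}$. Thus
\[
|\psi_0(b)-\psi_0(a)|\le c\,\|V\|_\alpha N^{-\mu}
+\sum_{|p|>N}|v_p|\,\Big|\int_a^b\psi_p\,dk\Big| .
\]
Lemma \ref{reflect} applies to every term of the sum, and by (\ref{norms})
\[
\sum_{|p|>N}|v_p|\,|p|^{-1/2}
\le\|V\|_\alpha\Big(\sum_{|p|>N}|p|^{-1-2\mu}\Big)^{1/2}
\le c\,\|V\|_\alpha N^{-\mu}.
\]
We conclude that
\begin{equation}\label{block}
|\psi_0(b)-\psi_0(a)|\le c\,\|V\|_\alpha N^{-\mu}
\qquad\text{if }[a,b]\subset\pm[N,2N].
\end{equation}

Finally, cut an arbitrary interval $[a,b]$ at the points
$\pm1,\pm2,\pm4,\dots$. A piece inside $[-1,1]$ occurs only if $r\le1$. It
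contributes at most $2\|V\|_\alpha$, since $i\dot\psi_0=(V\psi)_0$ is bounded
by (\ref{Vpsi}). Each of the other pieces is covered by (\ref{block}) with
$N=2^j\ge\langle r\rangle/2$, and there are at most two pieces for each $j$.
Summing the geometric series gives the bound
$c\|V\|_\alpha\langle r\rangle^{-\mu}$. This proves Theorem \ref{tech}, and
with it Theorems \ref{main} and \ref{cont}.
\qed

\end{document}
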